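# The truncation curve of orthogonal parafermions from three levels of one module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Kovalchuk and Linshaw identified the coset $\mathrm{Com}(V^k(\mathfrak{so}_{2n}),V^k(\mathfrak{so}_{2n+1}))^{\mathbb Z_2}$ with an explicit one-parameter quotient of the universal even spin algebra $\mathcal W^{\rm ev}(c,\lambda)$. We give a direct proof. A finite-difference identity on one module reduces the determination of $\lambda$ to five linear equations, which we solve by hand. The proof uses no principal $\mathcal W$-algebra, no level-rank duality and no previously known truncation curve.

## 1. Introduction

Fix $N\ge 3$ and let $\mathbb F=\mathbb C(k)$. Let $V=V^k(\mathfrak{so}_{N+1})$ be the universal affine vertex algebra over $\mathbb F$ for the form $\frac12\mathrm{tr}(xy)$. Put
$$\mathcal D=\mathrm{Com}(V^k(\mathfrak{so}_N),V)^{\mathbb Z_2},\qquad \mathbb Z_2=\mathrm O_N/\mathrm{SO}_N .$$
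For $N=2n$ this is the one-parameter vertex algebra $\mathcal D^k(n)$ of [CKL].

Let $\mathcal W^{\rm ev}=\mathcal W^{\rm ev}(c,\lambda)$ be the universal even spin algebra of Kanade and Linshaw [KL]. For a prime ideal $K\subset\mathbb C[c,\lambda]$, let $\mathcal W^{\rm ev}_K$ be the simple graded quotient of $\mathcal W^{\rm ev}/K\mathcal W^{\rm ev}$, that is, its quotient by the radical of the invariant form.

**Theorem.** *Put $E=(k+N-2)(k+N-1)$ and $G=(2N-1)k+(N-1)(N-2)$. Let $K$ be the ideal of the curve parametrized by*
$$c=\frac{kN(2k+N-3)}{2E},\qquad 
\lambda=\frac{6(3c+2)(k-1)^2+(19c-34)G}{7(c-1)(5c+22)\,\bigl(6(k-1)^2+7G\bigr)}. \tag{1}$$
*Then $\mathbb F$ is the fraction field of $\mathbb C[c,\lambda]/K$, and $\mathcal D$ is isomorphic to the localization $\mathbb F\otimes\mathcal W^{\rm ev}_K$. For $N=2n$, the parametrization reads*
$$c=\frac{kn(2k+2n-3)}{(k+2n-2)(k+2n-1)},\qquad
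\lambda=\frac{(k+2n-2)(k+2n-1)\,p_n}{7(k-2)(k+n-1)(2n-1)\,q_nr_n}, \tag{2}$$
*where*
$$\begin{aligned}
p_n={}&(36n+12)k^4+(188n^2-252n-26)k^3+(304n^3-1198n^2+857n-62)k^2\\
&+(152n^4-1544n^3+2534n^2-1336n+188)k\\
&-544n^4+1632n^3-1720n^2+744n-112,\\
q_n={}&6k^2+(28n-19)k+28n^2-42n+20,\\
r_n={}&(10n+22)k^2+(10n^2+73n-66)k+88n^2-132n+44.
\end{aligned}$$

The case $N=2n$, $n\ge2$, is the main theorem of [CKL] (Theorem 3.3 there).

### Earlier work

I know of two earlier proofs.

The proof in [CKL] identifies the simple quotient of $\mathcal D^{2m}(n)$, for large $m$, with an orbifold of a principal $\mathcal W$-algebra of $\mathfrak{so}_{2m}$, and then interpolates in $m$. It needs the coset theorem and level-rank duality of [ACL], simplicity and generation results at special levels, and the truncation curve of type $D$.

Creutzig and Linshaw [CL2, §6] later computed the curves of eight families of cosets, including $\mathcal D$ for both parities of $N$. Their method imposes Jacobi identities on an extension by fields in the standard representation.

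The idea that a module with very few low-lying states determines the structure constants goes back to Hornfeck [H]. Candu, Gaberdiel, Kelm and Vollenweider [CGKV, §2.4 and Appendix A] applied it to the even spin algebra, both by computer OPE calculations and by commutators. They obtained the normalized square of the weight 4 self-coupling, which determines $\lambda$ only up to sign. Procházka [P, §2.1] selected the correct branch by solving a further Jacobi identity involving the weight 6 field. Our formula (4) is equivalent to his.

### What is new

The statement is known, and the contribution is the proof. Its main step is the *linear* identity (8), which gives both relevant structure constants in a single calculation. There is no nonlinear system to solve and no sign to choose.

The module we need is the multiplicity space of the vector representation. Its required properties follow from a dimension count at $k=\infty$. The use of this limit comes from [CL1], and the use of classical invariant theory there from [L]. We prove what we need about it in Section 3.

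Besides standard vertex algebra identities, we quote Weyl's fundamental theorems for $\mathrm O_N$ [W], the Kac determinant [KR], and the universal property of $\mathcal W^{\rm ev}$ with the meaning of its coordinate $\lambda$. The universal property is also used in both earlier proofs.

## 2. The universal algebra

For $U$ of weight $s$, write $U_m=U_{(m+s-1)}$. If $U$ is primary, then
$$[L_j,U_m]=((s-1)j-m)\,U_{j+m}.$$
Invariant bilinear forms are normalized by $(\mathbf 1,\mathbf 1)=1$. If $U$ is quasi-primary of even weight, then $U_m$ is adjoint to $U_{-m}$. "Descendant" always means Virasoro descendant.

Let $A$ be a vertex algebra over $\mathbb F$ with a conformal vector $L$ of central charge $c\in\mathbb F\setminus\mathbb C$. Let $W$ be a primary vector of weight 4. Put $W^2=L$, $W^4=W$, and $W^{2r+2}=W_{(1)}W^{2r}$ for $r\ge2$. We say that $A$ is *of even spin type* if:

* **(E1)** the PBW monomials in the $W^{2r}$ and their derivatives span $A$;
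* **(E2)** those of weight at most 16 are linearly independent;
* **(E3)** the invariant form is nondegenerate, so that $A$ is simple.

Let $\mathrm{Vir}\subset A$ be the subalgebra generated by $L$. Since $c$ is nonconstant, the form is nondegenerate on $\mathrm{Vir}$. The decomposition $A_4=\mathrm{Vir}_4\oplus\mathbb FW$ is orthogonal, so $(W,W)\neq0$. The Gram determinant of $L_{-2}W,L_{-1}^2W$ is $72(c+24)(W,W)^2\ne0$. Hence there is an orthogonal decomposition
$$A_6=\mathrm{Vir}_6\oplus\langle L_{-2}W,\,L_{-1}^2W\rangle\oplus\mathbb F\,U^6 .$$
The vector $U^6$ is primary, because it is orthogonal to $L_{-j}A_{6-j}$ for all $j>0$. Also $(U^6,W^6)\ne0$, because $W^6$ and the first two summands span $A_6$.

Put $U^4=W$. For $s=4,6$, let $\gamma_s$ be the coefficient of $U^s$ in $W_0U^s$ with respect to these decompositions. These are the structure constants usually written $C_{44}^4$ and $C_{46}^6$.

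**Universal property** ([KL, §3 and Theorem 3.10], in the coordinates of [P, §2.2]). *Let $A$ be of even spin type, and suppose that*
$$\delta:=7(7c+68)\gamma_4-12(c+24)\gamma_6\neq0 .$$
*Then $A$ is the simple graded quotient of $\mathbb F\otimes_{\mathbb C[c,\lambda]}\mathcal W^{\rm ev}$, where*
$$\lambda=\frac{(7c+68)\,\gamma_4}{7(c-1)\,\delta}. \tag{3}$$

To match this with the sources, note that the base step of [KL] solves the Jacobi identities among triples of generators of total weight at most 16. By (E2), these constrain $A$ exactly as they constrain a freely generated algebra. Besides $c$, they leave free only $\lambda$ and the scale of $W$, and all higher OPEs follow recursively. Formula (3) is the change of coordinate
$$\frac{C_{46}^6}{C_{44}^4}=\frac{(7c+68)(1+49\lambda-49\lambda c)}{84\lambda(1-c)(c+24)}$$
recorded in [P], solved for $\lambda$. The condition $\delta\ne0$ excludes $\lambda=\infty$. None of this refers to a coset, a module or a truncation curve.

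## 3. The coset and its vector module

Write $\mathfrak{so}_{N+1}=\mathfrak a\oplus\mathbb C^N$, where $\mathfrak a=\mathfrak{so}_N$. Let $P\subset V$ be the subspace killed by all $x(m)$ with $x\in\mathfrak a$ and $m>0$. Then $\mathcal D=P^{\mathrm O_N}$. Its conformal vector $L=L^{\mathfrak{so}_{N+1}}-L^{\mathfrak a}$ has the central charge $c$ given in (1).

The algebra $\mathcal D$ acts on
$$M=\mathrm{Hom}_{\mathrm O_N}(\mathbb C^N,P)=\bigoplus_{m\ge0}M_m,$$
where $M_m$ consists of the maps into weight $m+1$. The space $M_0$ is spanned by the inclusion $\phi:\mathbb C^N\to V_1$. The Casimir element of $\mathfrak a$ acts on $\mathbb C^N$ by $N-1$. So $L_0$ acts on $M_m$ by $h+m$, where
$$h=1-\frac{N-1}{2(k+N-2)}.$$
The invariant form of $V$ induces a symmetric invariant form on $M$, with $(\phi,\phi)\ne0$.

**Proposition 1.** *The algebra $\mathcal D$ is of even spin type, and $\dim M_m\le m$ for $m=1,2,3$.*

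*Proof.* The assertions are unaffected by extending scalars, so we adjoin $\epsilon=k^{-1/2}$. Let $\mathcal O=\mathbb C[\epsilon]_{(\epsilon)}$.

*Reduction to free bosons.* Let $V_{\mathcal O}$ be the $\mathcal O$-span of the PBW monomials in the operators $\epsilon x(-m)$, with the factors from $\mathfrak a$ on the left. It is a vertex algebra over $\mathcal O$. Modulo $\epsilon$ it becomes the Heisenberg algebra $\mathcal H(\mathfrak a)\otimes\mathcal H$, where $\mathcal H$ is generated by $N$ orthonormal bosons $\alpha^1,\dots,\alpha^N$.

The submodule $I=\sum_{m>0}\epsilon\,\mathfrak a(-m)V_{\mathcal O}$ is spanned by the monomials having a factor from $\mathfrak a$. It reduces to $\mathcal H(\mathfrak a)_{>0}\otimes\mathcal H$, on which the form is nondegenerate. Hence $V_{\mathcal O}=I\oplus I^\perp$, and $I^\perp=P\cap V_{\mathcal O}$ reduces to $\mathcal H$.

The group $\mathrm O_N$ acts semisimply. Therefore $\mathcal D_{\mathcal O}=\mathcal D\cap V_{\mathcal O}$ reduces to $\mathcal H^{\mathrm O_N}$, and $M$ has the graded dimension of $\mathrm{Hom}_{\mathrm O_N}(\mathbb C^N,\mathcal H)$. The form on $\mathcal H^{\mathrm O_N}$ is nondegenerate, which proves (E3).

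*Counting.* As an $\mathrm O_N$-module, $\mathcal H$ is the polynomial ring in the $\partial^a\alpha^i$. By Weyl's theorems, its invariants are generated by
$$\omega_{a,b}=\sum_i\partial^a\alpha^i\,\partial^b\alpha^i,$$
and the relations are generated by the minors of size $N+1$ of the symmetric matrix $(\omega_{a,b})$. These minors have weight at least $(N+1)(N+2)\ge20$. The vector-valued covariants are generated over the invariants by the $\partial^a\alpha$. In weights 2, 3 and 4 they are therefore spanned by
$$\partial\alpha;\qquad \partial^2\alpha,\ \ \omega_{0,0}\alpha;\qquad \partial^3\alpha,\ \ \omega_{0,0}\partial\alpha,\ \ \omega_{0,1}\alpha .$$
This gives the bound on $\dim M_m$.

*Generators.* Put $\omega^{2r}=\omega_{r-1,r-1}$. The $\partial^j\omega^{2r}$ form a basis of the span of the $\omega_{a,b}$, just as the $(x+y)^j(xy)^{r-1}$ form a basis of the symmetric polynomials in $x,y$. Normally ordered products agree with polynomial products up to terms of lower polynomial degree. So the PBW monomials in the $\partial^j\omega^{2r}$ span $\mathcal H^{\mathrm O_N}$, and they are independent in weights below 20.

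In particular, $\mathcal D$ agrees with $\mathrm{Vir}$ in weights at most 3. Lift $\omega^4$ to $\mathcal D_{\mathcal O}$ and subtract its orthogonal projection onto $\langle L_{-2}^2\mathbf 1,L_{-4}\mathbf 1\rangle$. This is possible over $\mathcal O$, since $c\equiv N \pmod\epsilon$ makes the Gram determinant $c^2(5c+22)/2$ a unit. The resulting vector $W$ is orthogonal to all $L_{-j}\mathcal D_{4-j}$ with $j>0$, so it is primary.

Give $\partial^j\omega^{2r}$ degree $2r-1$. Let $\mathcal F_d\subset\mathcal H^{\mathrm O_N}$ be spanned by the normally ordered monomials of total degree at most $d$. For $j\ge0$, Wick's theorem shows that $\omega^{2r}{}_{(j)}\omega^{2t}$ is a linear combination of $\mathbf 1$ and the $\partial^i\omega^{2u}$, and comparing weights gives $u\le r+t-1$. Thus nonnegative products of generators lower the total degree. By the commutator and associativity formulas, $(\mathcal F_d)_{(j)}\mathcal F_e$ lies in $\mathcal F_{d+e}$ for all $j$, and in $\mathcal F_{d+e-1}$ for $j\ge0$.

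Wick's theorem also gives $\omega^4{}_{(1)}\partial^a\alpha^i=-2(a+2)\partial^{a+2}\alpha^i$, and hence
$$\omega^4{}_{(1)}\omega^{2r}=2(r+1)\,(2\omega^{2r+2}-\partial^2\omega^{2r}).$$
Now $L$ reduces to $\frac12\omega^2$, and $W$ reduces to an element of $\omega^4+\mathcal F_2$. By induction, $W^{2r}$ reduces to an element of $\mathbb C^\times\omega^{2r}+\mathcal F_{2r-2}$. This is a triangular change of generators, so (E1) and (E2) hold modulo $\epsilon$. The weight spaces of $\mathcal D_{\mathcal O}$ are free of finite rank over the local ring $\mathcal O$, so both properties lift. ∎

## 4. Three levels of a module determine $\lambda$

Put
$$\Delta_2=16h^2-10h+c(2h+1),\qquad \Delta_3=3h^2-7h+2+c(h+1),$$
$$S=h(h-1),\qquad T=(2h-1)^2(c-h).$$
Up to nonzero constants, the Kac determinants at levels 1, 2, 3 are $h$, $h\Delta_2$ and $h^2\Delta_2\Delta_3$.

**Proposition 2.** *Let $A$ be of even spin type. Let $M=\bigoplus_{m\ge0}M_m$ be an $A$-module with $L_0=h+m$ on $M_m$ and $M_0=\mathbb F\phi$. Suppose that $M$ has a symmetric invariant form with $(\phi,\phi)\ne0$, that $\dim M_m\le m$ for $m=1,2,3$, and that*
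$$h\Delta_2\Delta_3\neq0,\qquad 3T\ne7(2c-1)S .$$
*Then $\delta\ne0$, and the parameter (3) equals*
$$\lambda=\frac{3(3c+2)\,T-(19c-34)(2c-1)\,S}{7(c-1)(5c+22)\,\bigl(3T-7(2c-1)S\bigr)}. \tag{4}$$

*Proof.* The $m$ standard descendants of $\phi$ at level $m=1,2,3$ are independent by the Kac determinant, so they form a basis of $M_m$.

For homogeneous $v\in A$, define the scalar $o(v)$ by $v_0\phi=o(v)\phi$. Let $s\in\{4,6\}$, and put
$$U=U^s,\qquad Z=W_2U,\qquad d=s-2=\mathrm{wt}\,Z .$$
We compute $o(W_0U)-o(Z)$ in two ways.

**Step 1: in the algebra.** If $s=4$, then $Z$ is a nonzero multiple of $L$, since $L_2Z=4(W,W)\mathbf 1$.

Suppose $s=6$. Every mode of $W$ maps $\mathrm{Vir}$ into the Virasoro module generated by $W$, which is orthogonal to $U$. By adjointness, every $W_mU$ is orthogonal to $\mathrm{Vir}$. So $Z$ is a multiple of $W$. It is nonzero because $(Z,W)=(U,W^6)\ne0$.

In both cases we can therefore write
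$$W_0U=\gamma_sU+(aL_{-2}+bL_{-1}^2)Z .$$
As $U$ and $W$ are primary, $L_1^2W_0U=L_2W_0U=6Z$. This gives
$$\begin{array}{llll}
s=4:& 12a+40b=6,& (c+8)a+12b=6,& \text{so } a=\dfrac{21}{5c+22};\\[2mm]
s=6:& 24a+144b=6,& (\tfrac c2+16)a+24b=6,& \text{so } a=\dfrac{10}{c+24}.
\end{array}$$
We have $o(L_{-1}^2Z)=d(d+1)\,o(Z)$. We also have $o(L_{-2}Z)=(h+d)\,o(Z)$, since $(L_{-2}Z)_0\phi=(Z_0L_0+Z_1L_{-1})\phi$. Hence
$$o(W_0U)-o(Z)=\gamma_s\,o(U)-\theta_s\,o(Z), \tag{5}$$
where $\theta_s=1-(h+d)a-d(d+1)b$. Explicitly,
$$\theta_4=\frac{c-4-42h}{2(5c+22)},\qquad \theta_6=\frac{c-16-60h}{6(c+24)}. \tag{6}$$

**Step 2: in the module.** Define scalars $f_m$ by $[W_m,U_{-m}]\phi=f_m\phi$. Then $f_0=0$. For $m>0$, symmetry of the form gives
$$f_m\phi=W_mU_{-m}\phi=U_mW_{-m}\phi=-f_{-m}\phi .$$
For $j\ge0$, the standard identity
$$(W_{(j)}U)_{(l)}=\sum_{i=0}^j(-1)^i\binom ji\,[W_{(j-i)},U_{(l+i)}]$$
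shows that $o(W_{(j)}U)=\sum_i(-1)^i\binom ji f_{j-3-i}$. Taking $j=3$ and $j=5$ gives
$$o(W_0U)=f_3-3f_2+3f_1,\qquad o(Z)=f_3-4f_2+5f_1. \tag{7}$$
Comparison with (5) yields the main identity:
$$\boxed{\ \gamma_s\,o(U)=(f_2-2f_1)+\theta_s\,(f_3-4f_2+5f_1).\ } \tag{8}$$

**Step 3: computing $f_1,f_2,f_3$.** For $1\le m\le3$, the vector $W_{-m}\phi$ is a descendant of $\phi$. So $f_m\phi=U_mW_{-m}\phi$ is computed by repeated use of
$$U_mL_{-j}v=((s-1)j+m)\,U_{m-j}v\qquad(v\in M_{m-j},\ j>0). \tag{9}$$
In particular, if $o(U)=0$, then $f_1=f_2=f_3=0$, and $o(Z)=0$ by (7). Since $o(L)=h\ne0$, the case $s=4$ shows that $o(W)\ne0$. The case $s=6$ then shows that $o(U^6)\ne0$.

Rescale $W$ so that $o(W)=h/2$. This does not change (3). Then $L_1W_{-1}\phi=2h\phi$, so $W_{-1}\phi=L_{-1}\phi$. Write
$$W_{-2}\phi=(x_1L_{-1}^2+x_2L_{-2})\phi,\qquad 
W_{-3}\phi=(y_1L_{-1}^3+y_2L_{-1}L_{-2}+y_3L_{-3})\phi .$$
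Apply $L_1$ and $L_2$, using $L_jW_{-m}\phi=(3j+m)W_{j-m}\phi$. We obtain five linear equations:
$$\begin{gathered}
(4h+2)x_1+3x_2=5,\qquad 6hx_1+(4h+\tfrac c2)x_2=4h,\\
2(h+1)y_1+y_2=2x_1,\qquad (h+2)y_2+2y_3=3x_2,\\
6(3h+1)y_1+(4h+9+\tfrac c2)y_2+5y_3=9 .
\end{gathered}$$
Use the first, third and fourth to eliminate $x_2,y_2,y_3$. The other two then give
$$x_1=\frac{16h+5c}{2\Delta_2},\qquad 
y_1=\frac{(c-7h+3)x_1+\frac72}{\Delta_3}=\frac{(5c+22)(c-h)}{2\Delta_2\Delta_3}.$$
By (9), the numbers $g_m=f_m/(s\,o(U))$ are
$$g_1=1,\qquad g_2=(s+1)x_1+2x_2,\qquad g_3=(s+1)(s+2)y_1+2(s+2)y_2+3y_3 .$$
The same elimination gives
$$g_2-2g_1=\frac{(3s-1-8h)x_1+4}{3}=\frac{16(s-2)h+(5s+1-8h)c}{2\Delta_2}, \tag{10}$$
$$g_3-4g_2+5g_1=\bigl(s(s-1-4h)+h(3h+1)\bigr)y_1+\Bigl[\frac{5h+1}{3}x_1-\frac56\Bigr].$$
The square bracket equals $h(5c+22)/(2\Delta_2)$. Therefore
$$g_3-4g_2+5g_1=\frac{(5c+22)\,Q_s}{\Delta_2\Delta_3},\qquad 
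Q_s=\tfrac s2(s-1-4h)(c-h)+h(2ch+c-4h+1). \tag{11}$$

**Step 4: simplifying.** Substituting (6), (10) and (11) into (8) gives
$$\begin{aligned}
\Gamma_4&:=\tfrac12\Delta_2\Delta_3\,\gamma_4=(32h+21c-8ch)\Delta_3+(c-4-42h)Q_4,\\
\Gamma_6&:=(c+24)\Delta_2\Delta_3\,\gamma_6=3(c+24)(64h+31c-8ch)\Delta_3+(5c+22)(c-16-60h)Q_6 .
\end{aligned}$$
Regard the right sides as cubic polynomials in $h$. With $\rho=(2c-1)(7c+68)$, we have the following values.

| | $h=0$ | $h=1$ | $h=\frac12$ | leading coefficient in $h$ |
|---|---|---|---|---|
| $\Delta_3$ | $c+2$ | $2(c-1)$ | $\frac34(2c-1)$ | $3$ |
| $Q_4$ | $6c$ | $c-1$ | $\frac32(2c-1)$ | $2c+4$ |
| $Q_6$ | $15c$ | $6(c-1)$ | $5(2c-1)$ | $2c+8$ |
| $T$ | $c$ | $c-1$ | $0$ | $-4$ |
| $\Gamma_4$ | $9c(3c+2)$ | $9(c-1)(3c+2)$ | $\frac34(2c-1)(19c-34)$ | $-36(3c+2)$ |
| $\Gamma_6$ | $12c\rho$ | $12(c-1)\rho$ | $\frac{49}4(c-4)\rho$ | $-48\rho$ |

Thus $\Gamma_4-9(3c+2)T$ and $\Gamma_6-12\rho T$ have degree at most 2 in $h$ and vanish at $h=0,1$. They are therefore multiples of $S$. At $h=\frac12$ we have $S=-\frac14$, so
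$$\Gamma_4=9(3c+2)T-3(19c-34)(2c-1)S,\qquad \Gamma_6=\rho\,\bigl(12T-49(c-4)S\bigr).$$
It follows that
$$\Delta_2\Delta_3\,\delta=14(7c+68)\Gamma_4-12\Gamma_6=6(7c+68)(5c+22)\bigl(3T-7(2c-1)S\bigr)\ne0 .$$
Substitution in (3) gives (4). ∎

## 5. Proof of the Theorem

**The parameter.** Take $A=\mathcal D$ and the module $M$ of Section 3. At $k=\infty$ we have
$$(h,\Delta_2,\Delta_3)=(1,\ 3N+6,\ 2N-2),$$
so $h\Delta_2\Delta_3\ne0$ in $\mathbb F$. The formulas for $c$ and $h$ give
$$2h-1=\frac{k-1}{k+N-2},\qquad c-h=\frac{(k-1)(N-1)}{k+N-1}\,h,\qquad 2c-1=\frac{(k-1)G}{E}.$$
Hence $T/S=-2(k-1)^3/E$, and
$$\frac{T}{(2c-1)S}=-2\tau,\qquad\text{where }\ \tau=\frac{(k-1)^2}{G}.$$
This ratio is nonconstant, so $3T\ne7(2c-1)S$. Together with Proposition 1, this verifies all hypotheses of Proposition 2, and (4) becomes (1). By the universal property, $\mathcal D$ is the simple graded quotient of $\mathbb F\otimes\mathcal W^{\rm ev}$ at the parameters (1).

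**The localization.** By (1), $\lambda$ is a fractional linear function of $\tau$ over $\mathbb C(c)$. This function is invertible, because $7(3c+2)-(19c-34)=2(c+24)\ne0$. So $\mathbb C(c,\lambda)=\mathbb C(c,\tau)$.

The root $k_0$ of $G$ satisfies $2-N<k_0<0$, so it is not a root of $E$. The function $c$ takes the value $\frac12$ at both $k=1$ and $k=k_0$, whereas $\tau$ takes the values $0$ and $\infty$ there. Hence $\tau\notin\mathbb C(c)$. Since $[\mathbb F:\mathbb C(c)]\le2$, we conclude that $\mathbb C(c,\lambda)=\mathbb F$.

Thus $\mathbb F$ is the fraction field of $\mathbb C[c,\lambda]/K$. Taking the radical of the invariant form commutes with localization, so $\mathcal D\cong\mathbb F\otimes\mathcal W^{\rm ev}_K$.

**The case $N=2n$.** Put $e=4n^2-6n+2$. Then $E=k^2+(4n-3)k+e$ and $G=(4n-1)k+e$. We find
$$E(c-1)=(2n-1)(k-2)(k+n-1),\qquad E(5c+22)=r_n,\qquad 6(k-1)^2+7G=q_n .$$
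Finally, $E$ times the numerator of $\lambda$ in (1) is
$$6(k-1)^2\bigl[(6n+2)k^2+(6n^2-n-6)k+2e\bigr]+G\,\bigl[(38n-34)k^2+(38n^2-193n+102)k-34e\bigr],$$
which expands to $p_n$. This proves (2). ∎
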